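\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem{lemma}{Lemma}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\title{The set of radially distributed values of an entire function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A value of an entire function is radially distributed if its preimages lie on finitely many rays. We prove that the radially distributed values of a transcendental entire function are collinear, unless they form a circle with its center, a triangle, or an isosceles triangle with its circumcenter. We also characterize the exceptional functions. If every ray involved carries infinitely many preimages, they come from the exponential function or from explicit products of two spectral determinants of anharmonic oscillators. Nothing is assumed about the number or position of the rays, or about growth.
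\end{abstract}

\section{Introduction}
All rays in this paper start at the origin. A value $a\in\C$ of an entire function $f$ is \emph{radially distributed} if finitely many rays cover $f^{-1}(a)$. The rays may depend on $a$. We denote the set of these values by $R(f)$. For example, $R(\cos)=[-1,1]$, while $R(\exp)$ is the unit circle together with~$0$.

One radially distributed value puts no restriction on the growth of $f$. Two values do.

\begin{theorema}
{\rm (A. Edrei \cite{Edr})}
An entire function with two radially distributed values has finite order.
\end{theorema}

In the classical examples there is a simple reason why the preimages lie on rays: $f$ maps these rays into a line or a circle. Examples of another kind were found much later.

\begin{theoremb}
{\rm (W. Bergweiler, A. Eremenko and A. Hinkkanen \cite{BEH})}
Let $d\geq3$ be an integer. There is a transcendental entire function with positive zeros which takes the value $1$ only on the rays $\arg z=\pm2\pi/(d+2)$.
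\end{theoremb}

These functions are built from Stokes multipliers of the oscillator with potential $x^d$. Further angles were obtained in \cite{E}, and related problems for two sectors and for three rays were solved in \cite{BEsep,BEthree}. Theorem~B raises two general questions. Which values can be radially distributed at the same time? And is the differential equation forced by the distribution of values?

More than two values have been studied when the preimage of each lies on a single line; see Baker \cite{Ba} and Kobayashi \cite{Kob}. In particular, Bergweiler and Eremenko \cite{BElin} showed that a meromorphic function which takes four values only on the real axis maps this axis into a circle. There one reflection fixes all the preimages. For a general system of rays, a reflection fixes only a part of them, which may be small.

We treat arbitrary systems of rays. By a triangle we mean a set of three non-collinear points.

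\begin{theorem}\label{sets}
Let $f$ be a transcendental entire function. If $R(f)$ is not contained in a line, then it is a circle with its center, a triangle, or an isosceles triangle with its circumcenter. Every set of these three kinds occurs.
\end{theorem}

The next result describes the functions. For an integer $m\geq2$ put
\begin{equation}\label{par}
\alpha=\frac{\pi}{m+1},\qquad \omega=e^{i\alpha},\qquad \rho=\frac{m+1}{2m}=\frac{\pi}{2\pi-2\alpha}.
\end{equation}
We write $F^*(z)=\overline{F(\overline z)}$, and call $F$ real if $F^*=F$.

\begin{theorem}\label{structure}
Let $f$ be a transcendental entire function with three non-collinear radially distributed values. Then
\begin{equation}\label{form}
f(z)=c_1F(c_2z^n)+c_3
\end{equation}
with a positive integer $n$ and constants $c_j$, where either $F=\exp$, or $F$ is an entire function with the following properties for some integer $m\geq2$.

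$(i)$ $F$ has order $\rho$, and $\log|F(rz)|/\log M(r,F)\to\re\,(-z)^\rho$ as $r\to\infty$, locally uniformly in $\C\setminus[0,\infty)$. Also, $F(x)\to0$ as $x\to+\infty$.

$(ii)$ If $a\in R(F)\setminus\{0\}$, then $|a|=1$, and all but finitely many $a$-points lie on the rays $\arg z=\pm\alpha$. If $0\in R(F)$, then all but finitely many zeros are positive.

$(iii)$ Either $R(F)=\{0,a,\overline a\}$, the function $F$ is real, and
\begin{equation}\label{fe1}
\prod_{j=0}^{m}\frac{F(\omega^{2j}z)-a}{F(\omega^{2j}z)-\overline a}=a^2,
\end{equation}
or $m=3$, the set $R(F)\setminus\{0\}$ is a triangle $\{a_1,a_2,a_3\}$, and
\begin{equation}\label{fe2}
F(z)+F(-z)+a_1a_2a_3F^*(iz)F^*(-iz)=a_1+a_2+a_3.
\end{equation}
In the second case, $0\in R(F)$ implies that the triangle is isosceles.
\end{theorem}

Conversely, $(i)$ and either functional equation imply that the corresponding three values are radially distributed; see the remark at the end of section~\ref{sec2}.

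To exhibit such functions, consider the equation
\begin{equation}\label{ode}
-y''+\Bigl(x^{2m}+bx^{m-1}+\frac{\nu^2-1/4}{x^2}\Bigr)y=\lambda y,
\end{equation}
where $b$ is real and
\begin{equation}\label{range}
0<\nu<1,\qquad |b|<m+1-2\nu,\qquad b=0\ \text{ unless }\ m=3.
\end{equation}
Let $\lambda_k^\pm(b)$ be the values of $\lambda$ for which the solution of the form $x^{1/2\pm\nu}(1+O(x^2))$ at $0$ tends to zero at $+\infty$. These eigenvalues are positive. Define
\begin{equation}\label{Phi}
\Phi_{m,\nu,b}(z)=e^{-i\pi\nu}-K\prod_{k=1}^\infty\Bigl(1-\frac{\omega^{-1}z}{\lambda_k^+(b)}\Bigr)\Bigl(1-\frac{\omega z}{\lambda_k^-(-b)}\Bigr),
\end{equation}
where $K=2\omega^{b/2-\nu}\sin(\pi\nu)\cos(\alpha\nu+\alpha b/2)/\sin(2\alpha\nu)$.

\begin{theorem}\label{examples}
Assume \eqref{range}. The function $\Phi_{m,\nu,b}$ takes the values $e^{\pm i\pi\nu}$ only on the rays $\arg z=\pm\alpha$. If $m=3$, the same holds for the value $e^{i\pi b/2}$. If $b=0$, all its zeros are positive.
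\end{theorem}

Theorem~\ref{examples} is essentially a reinterpretation of known identities and reality results for spectral determinants \cite{V,DT,BLZ,Su,DDT,Shin}. The main point is that these functions are forced on us. Call $a\in R(f)$ \emph{strictly} radially distributed if every ray which contains a non-zero $a$-point contains infinitely many. This corresponds to the minimality assumption in \cite{BEH}.

\begin{theorem}\label{unique}
A transcendental entire function has three non-collinear strictly radially distributed values if and only if it has the form \eqref{form}, where $F$ is one of the following:

$(a)$ the exponential function;

$(b)$ $\Phi_{m,\nu,0}$ with $m\geq2$, $m\neq3$, $0<\nu<1$ and $\nu\neq1/2$;

$(c)$ $\Phi_{3,\nu,b}$ with $0<\nu<1$, $|b|<4-2\nu$ and $b\neq\pm2\nu$.
\end{theorem}

For example, the function constructed in \cite{BEH} for $d=6$ is $\Phi_{3,1/2,0}$. Besides $0$ and $1$ it therefore has exactly two more radially distributed values, namely $\pm i$. Five non-collinear radially distributed values occur only for $c_1\exp(c_2z^n)+c_3$.

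We make no attempt to classify the functions for which $R(f)$ is collinear. They include the infinite-dimensional family of real entire functions with real $\pm1$-points.

Theorem~\ref{structure} is proved in section~\ref{sec2}. The use of subharmonic limits and P\'olya peaks follows \cite{BEH}, and the comparison of $f$ with a reflection of $f$ appears in \cite{BElin,BEH}. The new step is to multiply M\"obius images of successive reflections of $f$, so that their zeros and poles cancel. This makes $m$ an integer and produces the functional equations. Theorems~\ref{examples} and~\ref{sets} are proved in section~\ref{sec3}, and Theorem~\ref{unique} in section~\ref{sec4}.

\section{Proof of Theorem~\ref{structure}}\label{sec2}
Fix non-collinear values $a_1,a_2,a_3\in R(f)$ and a finite system $\mathcal L$ of rays containing their preimages. Let $a_0$ and $\varrho$ be the center and radius of the circle through them. We write $z=re^{i\theta}$. The reflection of a meromorphic function $g$ in the ray $L=\{\theta=\theta_0\}$ is $g^L(z)=\overline{g(e^{2i\theta_0}\overline z)}$. We use the same notation for real-valued functions.

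Put $V(r)=\log M(r,f)$, and let $r_k\to\infty$ be a sequence such that
\begin{equation}\label{tame}
V(tr_k)=O(V(r_k))\quad\text{for every }t>1.
\end{equation}
If $g\not\equiv0$ is a polynomial in $f$ and finitely many of its iterated reflections, then, after passing to a subsequence, the limit
$$[g](z)=\lim_{k\to\infty}\frac{\log|g(r_kz)|}{V(r_k)}$$
exists in $L^1_{\rm loc}$ and is subharmonic \cite[Theorems 3.2.12, 3.2.13]{Hor}. By Jensen's formula, its means over circles about $0$ are non-negative. We put $[0]=-\infty$, and $[g/h]=[g]-[h]$ for quotients. Subsequences are taken without further mention.

Statements such as ``$g\to\infty$ in $D$'' or ``$g$ has no poles in $D$'' will refer to $g(r_kz)$, on any given compact subset of $D$, for large $k$. If $g$ has no poles in $D$, then $[g]$ is subharmonic there, its Riesz measure is the limit of the normalized counting measures of the zeros, and $g\to0$ where $[g]<0$.

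Let $u=[f]^+$. Then $\max_{|z|\leq1}u=1$, and
\begin{equation}\label{max}
[f-a]^+=\max\{[f-a],[f-a']\}=u\quad\text{for }a\neq a'.
\end{equation}

\begin{lemma}\label{sectors}
Either $u\equiv1$ and $f\to\infty$ in $\C\setminus\{0\}$, or some rays of $\mathcal L$ divide the plane into sectors, alternately called even and odd, with the following properties. In an even sector $\{\theta_0<\theta<\theta_0+\vartheta\}$ we have $f\to\infty$ and
\begin{equation}\label{sine}
u=c\,r^{\pi/\vartheta}\sin\bigl(\pi(\theta-\theta_0)/\vartheta\bigr),\quad c>0.
\end{equation}
For each odd sector there is $j\in\{0,1,2,3\}$ such that $[f-a_j]<0$ throughout this sector.
\end{lemma}

\begin{proof}
In a complementary sector of $\mathcal L$, the functions $u_j=[f-a_j]$, $1\leq j\leq3$, are harmonic. If $u$ is positive somewhere in the sector, they coincide on an open set and hence in the whole sector. By \eqref{max} they are then non-negative, and so positive. Thus in each such sector either $u>0$ or $u\equiv0$.

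For $L\in\mathcal L$ put
$$g=(f-a_0)(f-a_0)^L-\varrho^2.$$
Every $a_j$-point on $L$, $1\leq j\leq3$, is a zero of $g$ of at least the same multiplicity. Suppose that $u>0$ on at least one side of $L$, and that $[f-a_j]=u$ near $L\setminus\{0\}$ for $0\leq j\leq3$. Then $[g]=u+u^L$ near $L\setminus\{0\}$. The Riesz measure $\mu$ of $u$ on $L\setminus\{0\}$ therefore satisfies $2\mu\geq3\mu$. So $u$ is harmonic, and hence positive, near $L\setminus\{0\}$.

This applies whenever $u>0$ on both sides of $L$. If $u>0$ in all complementary sectors, then $u$ is positive and harmonic in $\C\setminus\{0\}$, so $u\equiv1$. Otherwise we merge adjacent sectors of the same kind, and call the resulting sectors even if $u>0$ and odd if $u=0$. In an even sector, $u$ is harmonic, bounded near $0$, and zero on the boundary. This gives \eqref{sine}.

In an odd sector each $[f-a_j]$ is either negative or identically zero. If all four were zero, the preceding argument would make $u$ positive on the boundary rays. So one of them is negative.

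It remains to show that $f\to\infty$ near every point $z_0\neq0$ near which $u$ is positive and harmonic. This is clear unless $z_0$ lies on some $L\in\mathcal L$. In that case, the normalized number of $a_j$-points near $z_0$ tends to zero. By Cartan's lemma there are small circles about $z_0$, with radii bounded below, on which $f(r_kz)\to\infty$ uniformly. By Rouch\'e's theorem, the four functions $f-a_j$ have the same number $d$ of zeros inside such a circle, and $g$ has $2d$ zeros. Hence $2d\geq3d$, so $d=0$, and the minimum principle applies.
\end{proof}

\begin{lemma}\label{wide}
The order $\sigma$ of $f$ is positive, and every sequence $r_k\to\infty$ satisfies \eqref{tame}. We never have $u\equiv1$, and all even sectors have opening $\pi/\sigma$.

If $g\not\equiv0$ and $\ell=c\,r^\sigma\sin(\sigma\theta+\theta_0)$ with $c\geq0$, then $[g]-\ell$ cannot be negative and subharmonic in a sector of opening greater than $\pi/\sigma$.
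\end{lemma}

\begin{proof}
By Theorem~A, $\sigma<\infty$. Let $\sigma_*\leq\sigma\leq\sigma^*$ be the indices of $V$ introduced by Drasin and Shea \cite{DS}. For $s<\sigma_*$ and $s'>\sigma^*$ we have
\begin{equation}\label{indices}
C^{-1}t^{s}\leq V(tr)/V(r)\leq Ct^{s'},\quad t\geq1,\ r\geq r_0.
\end{equation}
Their theorem gives P\'olya peaks of every finite order $s\in[\sigma_*,\sigma^*]$, that is, sequences with $V(tr_k)\leq(1+o(1))t^sV(r_k)$ for every $t>0$.

Suppose that $\sigma^*=0$. Then every sequence satisfies \eqref{tame} and gives $u=O(r^{1/4})$ at infinity. This excludes \eqref{sine}, so $f\to\infty$ on the unit circle. Taking for $r_k$ the moduli of $a_j$-points, we get a contradiction. Thus $\sigma^*>0$.

P\'olya peaks of order $s>0$ give $u\leq r^s$, so \eqref{sine} holds with $\pi/\vartheta=s$. There are only finitely many possible $\vartheta$. Hence $\sigma_*=\sigma=\sigma^*$. Now \eqref{indices} gives \eqref{tame} for every sequence, and $u\leq C_\varepsilon\max\{r^{\sigma-\varepsilon},r^{\sigma+\varepsilon}\}$ for every $\varepsilon>0$. The first part follows.

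By the same bound and the non-negativity of the circular means of numerator and denominator,
$$\int_0^{2\pi}\bigl|[g](re^{i\theta})\bigr|\,d\theta=O(r^{\sigma-\varepsilon}),\quad r\to0.$$
Suppose that $[g]-\ell$ is negative and subharmonic in a sector. In a strictly smaller sector of opening $\vartheta$, the maximum principle bounds $\ell-[g]$ from below for $r\leq1$ by a function of the form \eqref{sine}. So $\pi/\vartheta\geq\sigma$.
\end{proof}

Fix a sequence $(r_k)$ and an odd sector. After rotating $z$ and subtracting a constant from $f$, this sector is $S_0=\{0<\theta<\eta\}$, and $[f]<0$ in $S_0$. The set $E=R(f)\setminus\{0\}$ has at least two points. If $a\in E$, then $f$ has no $a$-points in $S_0$ or in the adjacent even sectors. Since the $a$-points lie on finitely many rays, those in $\{-\pi/\sigma<\theta<\eta+\pi/\sigma\}$ lie \emph{exactly} on $\partial S_0$.

For $j\in\Z$ let $B_j=\{\theta=j\eta\}$ and $S_j=\{j\eta<\theta<(j+1)\eta\}$. Define $f_j$ by $f_0=f$ and $f_j=f_{j-1}^{B_j}$. Then $[f_j]<0$ in $S_j$. In the two sectors of opening $\pi/\sigma$ adjacent to $S_j$ we have $[f_j]>0$ and $f_j\to\infty$. For distinct $a,a'\in E$ put
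$$P_j=\frac{f_j-a}{f_j-a'}\quad(j\text{ even}),\qquad P_j=\frac{f_j-\overline{a'}}{f_j-\overline a}\quad(j\text{ odd}).$$

\begin{lemma}\label{product}
The number $m=\pi/(\sigma\eta)$ is a positive integer, $|a|=|a'|$, and
\begin{equation}\label{key}
P_jP_{j+1}\cdots P_{j+m}\equiv a/a',\quad j\in\Z.
\end{equation}
\end{lemma}

\begin{proof}
Let $m$ be the integer part of $\pi/(\sigma\eta)$. Lemma~\ref{wide} with $g=f$ gives $m\geq1$. Let $P$ be the product in \eqref{key}, and let
$$\Omega=\{j\eta<\theta<(j+m+1)\eta\}.$$
Since $m\eta\leq\pi/\sigma$, the zeros and poles of a factor $P_i$ in $\Omega$ lie on $B_i\cup B_{i+1}$. As $P_i=1/P_{i-1}^{B_i}$, they cancel in the product. So $P$ has no poles in~$\Omega$.

Put $\mu_i=a/a'$ for even $i$, and $\mu_i=\overline{a'}/\overline a$ for odd $i$. Then $[P-\mu_i]<0$ in $S_i$ for $j\leq i\leq j+m$. If $P\not\equiv\mu_j$, then $[P-\mu_j]$ is subharmonic and non-positive in $\Omega$, and negative in $S_j$. So it is negative in $\Omega$. This contradicts Lemma~\ref{wide}, because $(m+1)\eta>\pi/\sigma$.

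Hence $P\equiv\mu_j=\mu_{j+1}$, which gives $|a|=|a'|$ and \eqref{key}. If $m\eta<\pi/\sigma$, all factors tend to $1$ in a small sector just beyond $\Omega$. This is impossible, as $a\neq a'$.
\end{proof}

We may now assume that $E$ lies on the unit circle. From \eqref{key} we get $P_{j+m+1}=P_j$. For even $j$ this means
\begin{equation}\label{period}
f_{j+m+1}=f_j\quad(m\text{ odd}),\qquad aa'f_{j+m+1}=f_j\quad(m\text{ even}).
\end{equation}
If $m$ is even, the product $aa'$ cannot depend on the pair chosen. So $E$ has exactly two points in this case.

Multiplying $f$ by a constant of modulus one, we arrange that $a'=\overline a$ for one fixed pair. For this pair $P_j=(f_j-a)/(f_j-\overline a)$ for all $j$, and so $f_{j+m+1}=f_j$ for all $j$. Consequently the odd sectors are the sectors $S_{j(m+1)}$, and
$$(m+1)\eta=2\pi/n$$
with a positive integer $n$. If $m$ is odd, $f$ is invariant under rotation by $2\pi/n$. If $m$ is even, $f$ is real on the bisectors of the even sectors.

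If $m=1$, then \eqref{key} reduces to $ff_1=ff_{-1}=1$. So $f=e^p$ with a polynomial $p$ of degree $\sigma=n$ which is purely imaginary on the rays $\theta=0$ and $\theta=\pi/n$. Thus $p(z)=p(0)+cz^n$, and we have \eqref{form} with $F=\exp$.

From now on $m\geq2$. Put $\beta=\sigma\eta=\pi/m$ and $\varphi=\sigma\theta$. Let $c_+$ and $c_-$ be the constants in \eqref{sine} for the even sectors following and preceding $S_0$. In $S_0$ we have
\begin{equation}\label{rates}
[f_j]=c_\pm r^\sigma\sin(j\beta-\varphi),\quad1\leq j\leq m,
\end{equation}
with $c_+$ for odd $j$ and $c_-$ for even $j$. Recall that $f_m=f_{-1}$. If $m$ is odd, then $c_+=c_-$ by the rotational symmetry.

\begin{lemma}\label{three}
If $E$ has more than two points, then $m=3$, the set $E$ has three points $e_1,e_2,e_3$, and for all $t\in\C$,
\begin{equation}\label{cubic}
t(t-f_0)(t-f_2)-e_1e_2e_3(1-tf_1)(1-tf_3)=\prod_{i=1}^3(t-e_i).
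\end{equation}
\end{lemma}

\begin{proof}
We know that $m$ is odd. For $e\in E$ put $e^{(j)}=e$ for even $j$ and $e^{(j)}=\overline e$ for odd $j$. Identity \eqref{key} with $j=-1$ says that
$$Q=(1-\overline ef)\prod_{\substack{-1\leq j\leq m-1\\ j\neq0}}\bigl(1-e^{(j)}/f_j\bigr)^{(-1)^j}$$
does not depend on $e\in E$. In $S_0$ we have $Q\to1$, and
$$1-tf-Q\,(1-t/f_1)(1-t/f_{-1})=O\Bigl(\max_{2\leq j\leq m-1}|f_j|^{-1}\Bigr)$$
for three fixed values $t=\overline e$. The left side is quadratic in $t$, so its leading coefficient $-Q/(f_1f_{-1})$ satisfies the same estimate. On the bisector of $S_0$, formula \eqref{rates} now gives $2\sin(\beta/2)\geq\sin(3\beta/2)$. Hence $\beta\geq\pi/3$, and $m=3$.

For $m=3$, identity \eqref{key} with $j=0$ says that
$$e(e-f_0)(e-f_2)=Q_1(1-ef_1)(1-ef_3),\quad e\in E,$$
with $Q_1$ independent of $e$. This is a monic cubic equation for $e$. So $E$ has three points, and the constant term gives $Q_1=e_1e_2e_3$.
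\end{proof}

Next we locate the zeros of $f$. Let $A=\{\theta=\delta_-\}$ be the ray in $S_0$ on which $[f_1]=[f_{-1}]$, and put $\delta_+=\eta-\delta_-$. In $S_0$ the difference $[f_1]-[f_{-1}]$ equals
$$\ell=c\,r^\sigma\sin\sigma(\delta_--\theta)$$
with some $c>0$. Let $2\leq j\leq m-1$. By \eqref{rates}, in $S_0$ we have $[f_j]>[f_1]$ for odd $j$, and $[f_j]>[f_{-1}]$ for even $j$. If $c_+=c_-$, both inequalities hold for all these $j$. Moreover, by \eqref{key},
$$\frac{(a-\overline a)(f-1/f_1)}{(1-af)(1-\overline a/f_1)}=\frac{P_0P_1}{a^2}-1=\frac1{P_2\cdots P_m}-1.$$
It follows that
\begin{equation}\label{Y}
Y:=ff_1-1\sim f_1/f_{-1}
\end{equation}
for $0<\theta<\delta_-+\varepsilon$ with some $\varepsilon>0$, and in all of $S_0$ if $c_+=c_-$. In particular, $[f]=-[f_{-1}]$ and $f$ has no zeros between $B_0$ and $A$. By symmetry, $[f]=-[f_1]$ and $f$ has no zeros between $A$ and $B_1$.

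Thus $[f]$ is given by \eqref{sine} not only in each even sector, but up to the rays corresponding to $A$ in the adjacent odd sectors. It has positive Riesz measure on $A$. Between $A$ and its mirror image in $B_1$ we have $[Y]\leq0$, and so $[Y]<0$ by \eqref{Y} and the maximum principle. Hence $f$ has no zeros near $B_1$ either. The same holds for $B_0$.

\begin{lemma}\label{symmetry}
If $0\in R(f)$, then $c_+=c_-$, and $f^A=\gamma f$ with a constant $\gamma$ of modulus one.
\end{lemma}

\begin{proof}
The zeros of $f$ in $S_0$ now lie exactly on $A$. Put $\widetilde Y=(ff_{-1}-1)^A$. We claim that
\begin{equation}\label{YY}
[Y]=[\widetilde Y]=\ell\quad\text{for }\ \delta_--\pi/\sigma<\theta<\delta_-+\varepsilon.
\end{equation}
Near $A$, the statement for $Y$ follows from \eqref{Y}. By the symmetry of $f$ noted after \eqref{period}, the ray corresponding to $A$ in the next odd sector is $\theta=\eta+\pi/\sigma+\delta_+$. Its mirror image in $B_1$ is $\theta=\delta_--\pi/\sigma$. So $[f]+[f_1]$ is harmonic for $\delta_--\pi/\sigma<\theta<\delta_-$, and equals $\ell>0$ there. This proves \eqref{YY} for $Y$. The statement for $\widetilde Y$ is obtained by interchanging the two sides of $S_0$, since $\ell^A=-\ell$.

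The function $Y-\widetilde Y$ vanishes at the zeros of $f$ on $A$, with multiplicity. If it is not identically zero, then $[Y-\widetilde Y]-\ell$ is non-positive and subharmonic in the sector in \eqref{YY}, with positive Riesz measure on $A$. So it is negative, contrary to Lemma~\ref{wide}. Hence $Y=\widetilde Y$.

The first ray after $A$ carrying Riesz measure is $\theta=\delta_-+2\delta_+$ for $[1+Y]$, and $\theta=3\delta_-$ for $[1+\widetilde Y]$. Therefore $\delta_+=\delta_-$ and $c_+=c_-$. With $\widetilde f=f^A$, the identity $Y=\widetilde Y$ now reads
$$Y=ff^{B_1}-1=\widetilde f\,\widetilde f^{B_1}-1.$$
So on $B_1$, the function $Y$ vanishes at the zeros of each of the four functions $f-a$, $f-\overline a$, $\widetilde f-a$, $\widetilde f-\overline a$, with multiplicity. Each of these zero sequences has the same limit measure $\mu\neq0$, namely the Riesz measure of $u$ on~$B_1$.

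On the other hand, $[Y]$ is symmetric about $B_1$, and by \eqref{Y} it equals $c_+r^\sigma(\sin(\beta-\varphi)-\sin\varphi)$ in $S_0$. Its Riesz measure on $B_1$ is thus $2(1+\cos\beta)\mu<4\mu$. Hence for some $e,e'\in\{a,\overline a\}$, the common zeros of $f-e$ and $\widetilde f-e'$ have non-zero limit measure on $B_1$. Put $\gamma=e'/e$.

In the sector $-\pi/\sigma<\theta<\eta+\pi/\sigma$, the function $\widetilde f/f$ has no poles and $[\widetilde f/f]=0$. If $\widetilde f/f\not\equiv\gamma$, then $[\widetilde f/f-\gamma]$ is non-positive and subharmonic there, and has non-zero Riesz measure. This again contradicts Lemma~\ref{wide}.
\end{proof}

We now complete the proof of Theorem~\ref{structure}. In Lemma~\ref{symmetry}, comparing the radially distributed values of $f^A$ and $\gamma f$ gives $\overline E=\gamma E$, where the bar denotes conjugation.

Suppose that $E=\{a,\overline a\}$. As $R(f)$ is not collinear, $0\in R(f)$ and $\overline a\neq-a$. So $\gamma=1$, and $f$ is real on the bisector $A$ of $S_0$. For even $m$ it is also real on the ray at angle $\pi/n$ from $A$. Thus for every $m$ it is invariant under rotation by $2\pi/n$. Rotating $A$ to the positive ray, we get $f(z)=F(z^n)$ with $F$ real, and \eqref{key} becomes \eqref{fe1}.

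Otherwise Lemma~\ref{three} applies. Since $m=3$ is odd, the same rotation gives $f(z)=F(z^n)$. The coefficient of $t^2$ in \eqref{cubic} yields \eqref{fe2} for the three points of $E$. If $0\in R(f)$, then $\overline E=\gamma E$ shows that $E$ is isosceles.

In both cases, the constant in \eqref{sine} is the same for all even sectors, and so equals $1$. The sequence $(r_k)$ was arbitrary, and we have shown that only finitely many limits $u$ are possible. The limit set of the curve $r\mapsto\log^+|f(rz)|/V(r)$ in $L^1_{\rm loc}$ is connected, so $u$ does not depend on $(r_k)$. Similarly, the cluster set of $f$ along the bisector of an odd sector is connected and, by Lemma~\ref{sectors}, finite. So the constant which we subtracted from $f$ does not depend on $(r_k)$ either. Our descriptions of $[f]$, of the zeros and of the $a$-points therefore hold along every sequence. This proves $(i)$ and $(ii)$.\qed

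\medskip\noindent
\emph{Remark.} Conversely, let $F$ satisfy $(i)$ and one of the functional equations, with distinct values on the unit circle, and with $F$ real in the case of \eqref{fe1}. Equation \eqref{fe2} and its reflection give \eqref{cubic}, so \eqref{key} holds in both cases. Large $a$-points of $F$ are close in argument to $\pm\alpha$. Near $\arg z=\alpha$ we have $P_0P_1\to a/a'$, so the mirror image in this ray of a large $a$-point is again an $a$-point. By $(i)$, $\log|F|$ is strictly monotone in $\theta$ there. Hence the point lies on the ray. The other ray is treated in the same way. For real $F$, the same argument applied to \eqref{Y} and the equation $Y=-1$ shows that the large zeros are positive.

\section{Proof of Theorems~\ref{examples} and~\ref{sets}}\label{sec3}
\noindent
\emph{Proof of Theorem~\ref{examples}.}
We recall some facts about \eqref{ode}; see \cite{S,DT,DDT}. Let $\psi_\pm=x^{1/2\pm\nu}(1+O(x^2))$ be the solutions used in the introduction. There is a unique solution $y(x;b,\lambda)$ with
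$$y\sim x^{-(m+b)/2}\exp\bigl(-x^{m+1}/(m+1)\bigr),\quad x\to\infty,\ |\arg x|<3\alpha/2.$$
Write $W[g,h]=gh'-g'h$. The functions $D_\pm(b,\lambda)=W[y,\psi_\pm]$ are real entire functions of $\lambda$ of order $\rho$. Their zeros $\lambda_k^\pm(b)$ are simple eigenvalues of self-adjoint problems, and $\lambda_k^\pm(b)\sim Ck^{1/\rho}$ with $C$ depending only on $m$.

At $\lambda=0$ the equation reduces to Whittaker's equation, which shows that $D_\pm(b,0)$ is a positive multiple of $1/\Gamma\bigl(\frac12+\frac{b\pm2\nu}{2m+2}\bigr)$. So $D_\pm(b,0)>0$ under \eqref{range}. The eigenvalues are positive for $b=0$, because for $\lambda\leq0$ the series for $\psi_\pm$ has non-negative coefficients. By continuity they are positive under \eqref{range}.

Put $b_k=(-1)^kb$. The functions $y_k=\omega^{k/2}y(\omega^{-k}x;b_k,\omega^{2k}\lambda)$ solve \eqref{ode}. Let $W_{j,k}=W[y_j,y_k]/(2i)$. The asymptotics of $y$ give $W_{k,k+1}=\omega^{-b_k/2}$. We use the following theorem of Dorey, Dunning and Tateo \cite[Appendix~B]{DDT}:
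\begin{equation}\label{ddt}
\text{if }|b|<m+1-2\nu,\text{ then all zeros of }\lambda\mapsto W_{-1,1}\text{ are negative.}
\end{equation}

The behavior of $\psi_\pm$ under rotation gives $2\nu y_k=p_k\psi_--q_k\psi_+$, where
$$p_k=\omega^{k\nu}D_+(b_k,\omega^{2k}\lambda),\qquad q_k=\omega^{-k\nu}D_-(b_k,\omega^{2k}\lambda).$$
Hence $4i\nu W_{j,k}=q_jp_k-p_jq_k$. Put $z=\omega\lambda$. The case $(j,k)=(0,1)$ shows that there is an entire function $G_b$ with
\begin{equation}\label{G}
G_b(z)=\frac{i\omega^{b/2}}{4\nu}\,p_0q_1,\qquad G_b(z)-1=\frac{i\omega^{b/2}}{4\nu}\,q_0p_1.
\end{equation}
Its zeros and $1$-points lie on the rays $\arg z=\pm\alpha$, and
\begin{equation}\label{args}
\arg G_b(0)=\frac\pi2+\alpha\Bigl(\frac b2-\nu\Bigr),\qquad\arg(G_b(0)-1)=\frac\pi2+\alpha\Bigl(\frac b2+\nu\Bigr).
\end{equation}
These arguments determine $G_b(0)$, and the law of sines gives $2i\sin(\pi\nu)G_b(0)=-K$. So $\Phi=\Phi_{m,\nu,b}$ is given by
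\begin{equation}\label{PhiG}
\Phi=e^{-i\pi\nu}+2i\sin(\pi\nu)\,G_b.
\end{equation}
This proves the statement about $e^{\pm i\pi\nu}$.

Since $b=0$ or $m$ is odd, we have $p_{m+1}=e^{i\pi\nu}p_0$ and $q_{m+1}=e^{-i\pi\nu}q_0$. Therefore
$$\Phi=-W_{1,m+1}/W_{0,1}.$$
For $m=3$, the Pl\"ucker relation $W_{1,3}W_{2,4}=W_{1,2}W_{3,4}+W_{1,4}W_{2,3}$ becomes
$$\omega^bW_{1,3}W_{2,4}=e^{i\pi b/2}-\Phi.$$
By \eqref{ddt}, the two factors vanish only for $\omega^4\lambda<0$ and $\omega^6\lambda<0$, that is, for $\arg z=\pm\alpha$.

Now let $b=0$. We use Shin's argument \cite{Shin}; see also \cite{E}. Put $T_j(\tau)=W_{0,j+1}$, where $\tau=\omega^{j+1}\lambda$. These are real entire functions of order less than~$1$, with $T_j(0)=\sin((j+1)\nu\alpha)/\sin(\nu\alpha)$, and $\Phi(z)=-T_{m-1}(-z)$. We show by induction that $T_j$ has only negative zeros for $1\leq j\leq m-1$. For $j=1$ this is \eqref{ddt}.

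Let $j\geq2$ and $T_j(\tau)=0$, with $\im\tau\geq0$. Then $y_{j+1}=cy_0$ with $c\neq0$. Taking Wronskians with $y_1$, $y_j$ and $\psi_+$ gives
$$T_{j-1}(\omega\tau)=-c,\qquad T_{j-1}(\omega^{-1}\tau)=-1/c,$$
$$|D_+(0,\omega^{j+1}\tau)|=|c|\,|D_+(0,\omega^{-j-1}\tau)|.$$
Suppose that $\im\tau>0$, and compare the canonical products factor by factor. The zeros of $T_{j-1}$ are negative, so the first line gives $|c|\leq1$. The zeros of $D_+$ are positive and $(j+1)\alpha<\pi$, so the second line gives $|c|>1$. Thus $\tau$ is real, and $|c|=1$. For $\tau\geq0$ we have $|T_{j-1}(\omega\tau)|\geq T_{j-1}(0)>1$. So $\tau<0$.\qed

\medskip\noindent
\emph{Proof of Theorem~\ref{sets}.}
The first statement follows from Theorem~\ref{structure}. It suffices to realize each set up to similarity. The exponential function gives a circle with its center.

The function $\Phi_{2,\nu,0}$ has order $3/4$, which forces $m=2$ in Theorem~\ref{structure}. So its set of radially distributed values is exactly $\{0,e^{\pm i\pi\nu}\}$ for $0<\nu<1/2$. This gives all isosceles triangles.

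Every triangle is similar to $\{e^{\pm i\pi\nu},e^{i\pi b/2}\}$ with $0<\nu<1$ and $|b|<2\nu$. If it is not isosceles, then Theorem~\ref{structure} shows that $\Phi_{3,\nu,b}$ has no further radially distributed value. If it is isosceles, we can take $b=0$, and $R(\Phi_{3,\nu,0})=\{0,1,e^{\pm i\pi\nu}\}$.\qed

\section{Proof of Theorem~\ref{unique}}\label{sec4}
The exponential function has the required property. For the functions in $(b)$ and $(c)$, the values listed in Theorem~\ref{examples} are not collinear, and by Theorem~\ref{structure}$(i)$ each of the rays involved contains infinitely many preimages. The property is preserved by \eqref{form}.

For the converse, let $F\neq\exp$ be as in Theorem~\ref{structure}. At least two of the three given values of $F$ are non-zero; call them $a$ and $a'$. By $(ii)$ and strictness, all their preimages lie on the rays $\arg z=\pm\alpha$. Neither value equals $F(0)$. In the first case of $(iii)$ this holds because $F$ is real. In the second case, equality would give a double root in \eqref{cubic} at $z=0$.

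Put $G=(F-a')/(a-a')$. As $\rho<1$,
$$G(z)-j=C_j\,g_j^+(\omega^{-1}z)\,g_j^-(\omega z),\quad j\in\{0,1\},$$
where $C_j=G(0)-j\neq0$ and the $g_j^\pm$ are canonical products of genus zero with positive zeros. Let $n_j^\pm$ be their counting functions. By $(i)$, all four are asymptotic to $\log M(r,F)/(2\pi)$, which is regularly varying of index $\rho$. Define
$$\phi(t)=-\frac1\pi\arg(1-\omega^2t),\qquad\Theta_j^\pm(x)=\sum_{g_j^\pm(\xi)=0}\phi(x/\xi),\quad t,x\geq0.$$
These functions vanish at $0$ and have positive derivatives. Write $\arg C_j=\pi\gamma_j$. For $x>0$ we have
\begin{equation}\label{phase}
\arg\bigl(G(\omega^{\pm1}x)-j\bigr)\equiv\pi\gamma_j\mp\pi\Theta_j^\mp(x)\pmod\pi
\end{equation}
wherever the left side is defined. So every zero $x$ of $g_{1-j}^\pm$ is simple and satisfies
\begin{equation}\label{quant}
\Theta_j^\mp(x)\in\pm\gamma_j+\Z.
\end{equation}
These are quantization conditions of the kind introduced by Voros; see \cite{Av,E}.

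\begin{lemma}\label{holes}
$G(0)$ is not real, and every positive solution of \eqref{quant} is a zero of $g_{1-j}^\pm$.
\end{lemma}

\begin{proof}
Let $H$ be the product of the four $g_j^\pm$. Let $N$ and $\Theta$ be the sums of the four $n_j^\pm$ and of the four $\Theta_j^\pm$. For $x>0$,
$$|H(\omega^{\pm1}x)|=|G(x)(G(x)-1)|/|C_0C_1|.$$
This has a positive limit as $x\to+\infty$, because $F(x)\to0$. The map $z\mapsto(-z)^\rho$ takes the sector $|\arg(-z)|<\pi-\alpha$ onto a half-plane, and $H$ has order $\rho$ and no zeros in this sector. The Poisson representation therefore gives
\begin{equation}\label{H}
\log H(z)=c(-z)^\rho+c'+o(1)
\end{equation}
in closed subsectors, with real $c$ and $c'$. As $H(-r)\to\infty$, we have $c>0$.

Put $\kappa=c\sin(\pi\rho)/\pi$. Taking $z=\omega^2x$ in \eqref{H} gives $\Theta(x)=\kappa x^\rho+o(1)$. The standard asymptotics of canonical products with regularly varying zeros give $n_j^\pm(x)\sim\Theta_j^\pm(x)\sim\kappa x^\rho/4$. By Cauchy's formula, the relation for $\Theta_j^\pm$ may be differentiated.

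Let $o_j^\pm\in(0,1]$ be congruent to $\pm\gamma_j$ modulo $1$. The number of solutions of \eqref{quant} in $(0,x]$ is $\lfloor\Theta_j^\mp(x)+1-o_j^\pm\rfloor$. The sum of the four $o_j^\pm$ is $2+d$, where $d=2$ if $G(0)$ is real and $d=0$ otherwise. Let $h(x)$ be the total number of solutions in $(0,x]$ which are not zeros of the corresponding product. Then
$$N(x)-\kappa x^\rho=-d-h(x)+s(x)+o(1),$$
where $s$ is the sum of the four terms $\frac12-\{\Theta_j^\mp-o_j^\pm\}$ and the braces denote the fractional part. Using $\Theta_j^\mp$ as the variable of integration in each term, we get $\int_1^rs(x)\,dx/x=o(\log r)$. On the other hand, by \eqref{H},
$$\int_0^\infty\bigl(N(x)-\kappa x^\rho\bigr)\frac{r\,dx}{x(x+r)}=\log H(-r)-cr^\rho=O(1).$$
Since $d+h$ is non-decreasing and takes non-negative integer values, $d=0$ and $h\equiv0$.
\end{proof}

Interchanging $a$ and $a'$ if necessary, we assume that $\im G(0)>0$. Then we can take $0<\gamma_0<\gamma_1<1$. Define
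\begin{equation}\label{nub}
\nu=(m+1)(\gamma_1-\gamma_0)/2,\qquad b=(m+1)(\gamma_0+\gamma_1-1).
\end{equation}
Clearly $\nu>0$ and $|b|<m+1-2\nu$. In the first case of $(iii)$ we have $\re G(0)=1/2$, so $b=0$. To obtain \eqref{range}, it remains to show that $\nu<1$.

By Lemma~\ref{holes}, the curves $x\mapsto G(\omega^{\pm1}x)$ meet the real axis only at $0$ and $1$. By \eqref{phase}, the first curve turns clockwise about both points, and the second turns counterclockwise. Both start in the upper half-plane. So the first passes through $1,0,1,0,\dots$, in this order, and the second through $0,1,0,1,\dots$.

The function $\arg(1+\omega t)$ increases from $0$ to $\alpha$ for $t\geq0$. The interlacing just found therefore shows that the arguments of $(g_1^+/g_0^+)(-\omega^{-1}r)$ and $(g_1^-/g_0^-)(-\omega r)$ both lie in $(-\alpha,0)$. Hence
$$2\alpha\nu-2\alpha<\arg\frac{G(-r)-1}{G(-r)}<2\alpha\nu.$$
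Both bounds lie in $(-\pi,\pi)$, and the quotient tends to $1$ as $r\to\infty$. So $\nu\leq1$. At $z=0$, every factor in \eqref{key} has argument $2\alpha\nu$. Thus
\begin{equation}\label{ratio}
a/a'=e^{2\pi i\nu},
\end{equation}
and in particular $\nu\neq1$.

We compare $G$ with the function $G_b$ in \eqref{G}. By \eqref{args} and \eqref{nub}, $G_b(0)=G(0)$. The conclusion of Lemma~\ref{holes} also holds for $G_b$. Indeed, the identity $W_{-1,1}y_0=W_{0,1}y_{-1}+W_{-1,0}y_1$ gives, for $\lambda>0$,
$$W_{-1,1}\,q_0=2\re(\omega^{b/2}q_1),\qquad W_{-1,1}\,p_0=2\re(\omega^{b/2}p_1).$$
The conditions \eqref{quant} for the ray $\arg z=\alpha$ say that the right sides vanish. By \eqref{ddt}, this happens only when $q_0=0$ or $p_0=0$, respectively. For the other ray we use $G_b^*=1-G_{-b}$.

Thus, for both $G$ and $G_b$, the $k$th zero $x$ of $g_{1-j}^\pm$ is given by
\begin{equation}\label{exact}
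\Theta_j^\mp(x)=k-1+o_j^\pm,
\end{equation}
with the same right side. We conclude with a comparison argument based on the monotonicity used by Avila \cite{Av}. Replace $z$ by a positive multiple of $z$ in $G$, so that the ratios $x/\widetilde x$ of corresponding zeros for $G$ and $G_b$ tend to $1$ in all four sequences. If some ratio exceeds $1$, then the largest ratio is attained, say at a zero $x$ of $g_{1-j}^\pm$. We then have $x/\xi\geq\widetilde x/\widetilde\xi$ for every zero $\xi$ of $g_j^\mp$, with strict inequality for large $\xi$. As $\phi$ is strictly increasing, this contradicts \eqref{exact}. Similarly, no ratio is less than $1$. So $G=G_b$.

By \eqref{PhiG} and \eqref{ratio}, we have $F=\Phi_{m,\nu,b}$ after multiplication by a constant of modulus one. It remains to exclude the degenerate parameters.

In the first case of $(iii)$ we have $b=0$, and $R(F)=\{0,e^{\pm i\pi\nu}\}$ is not collinear, so $\nu\neq1/2$. In the second case, \eqref{Phi} gives
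$$F(0)=-1-2\cos(\pi\nu/2)\,e^{i\pi b/4}\neq\pm1.$$
Let $a_3$ be the third value on the circle. Equation \eqref{fe2} at $z=0$ reads
$$2F(0)+a_3\overline{F(0)}^{\,2}=2\cos\pi\nu+a_3,$$
and its only solution is $a_3=e^{i\pi b/2}$. Since $a_3\neq e^{\pm i\pi\nu}$, we have $b\neq\pm2\nu$.\qed

\end{document}
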